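\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{Isoperimetric Clusters on Products\\
with applications to Foams between Parallel Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the least-area way of enclosing and separating $q$ prescribed volumes in $M\times\R^k$, where $k\ge2$ and $M$ is a Riemannian manifold carrying a probability measure with Cheeger constant $h>0$. We prove that when every volume is at least $(C_k/h)^k$, the minimizers are precisely the products of $M$ with minimizing clusters of $\R^k$. The constant $C_k$ is independent of $M$, of the number of chambers and of the ratios between their volumes, and no description of the Euclidean minimizers is required. This extends the theorem of Gonzalo and Ritor\'e--Vernadakis on large isoperimetric regions to arbitrary clusters.

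For a foam between two parallel plates at distance $T$ in $\R^{k+1}$, the condition is optimal up to the constant. All minimizers are cylinders orthogonal to the plates if the smallest bubble has volume at least $C_kT^{k+1}$, and none is if it has volume at most $c_kT^{k+1}$. In particular, this solves the double and triple bubble problems in a slab of $\R^3$ for all large volumes.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a connected Riemannian manifold without boundary, not necessarily complete, and let $\mu=\Psi\,\mathrm{vol}_g$ be a probability measure on $M$ with smooth positive density. Fix $k\ge2$, and equip $M\times\R^k$ with the product metric and the measure $\mu\otimes dy$. The basic example is $M=(0,T)$ with its uniform measure, for which the product is the slab between two parallel plates.

A \emph{$q$-cluster} is a measurable map $E:M\times\R^k\to\{0,1,\ldots,q\}$ whose \emph{chambers} $E_i=E^{-1}(i)$, $i\ge1$, have finite weighted volume and perimeter. We refer to $0,\ldots,q$ as \emph{labels}; the label $0$ marks the exterior. Chambers may be disconnected or empty. Let $\sigma_E$ be the codimension-one Hausdorff measure on the union of the reduced boundaries $\partial^*E_i$, weighted by $\Psi$. The volume and area of $E$ are
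\[
V(E):=\big((\mu\otimes dy)(E_i)\big)_{i=1}^q,\qquad A(E):=\sigma_E(M\times\R^k).
\]
Each interface is counted once, and contact with the plates of a slab is not counted. For a cluster $F$ in $\R^k$ we write $V(F)$ and $P(F)$ for the corresponding unweighted quantities. The Euclidean multi-bubble profile is
\[
\I(v):=\inf\{P(F)\;;\;V(F)=v\},\qquad v\in[0,\infty)^q.
\]
By a theorem of Almgren \cite{Almgren}, \cite[Theorem 29.1]{Maggi}, the infimum is attained by a cluster with bounded chambers.

The product cluster $M\times F$, given by $(x,y)\mapsto F(y)$, has volume $V(F)$ and area $P(F)$. We ask when nothing does better. For slabs, this is the question of whether a foam squeezed between two plates is truly two-dimensional. Laboratory ``planar foams'' are produced in this way, and they are observed to become three-dimensional when the plates are moved apart \cite{CWV}.

For a single chamber the question has been studied in depth. Slabs were treated by Pedrosa--Ritor\'e \cite{PR}. For compact $M$, Gonzalo \cite{Gonzalo} and Ritor\'e--Vernadakis \cite{RV} proved that minimizers of large volume are products of $M$ with a ball. See Castro \cite{Castro} for densities, Fusco--Maggi--Pratelli \cite{FMP} for a Gaussian factor, and Ruiz--V\'azquez Ju\'arez \cite{RVJ} for recent estimates on products of a small and a large manifold. When $q=1$ one can symmetrize in $\R^k$, and the Euclidean profile is explicit. For general clusters neither tool is available. The double bubble problem has been solved on two-dimensional flat strips and cylinders \cite{Corneli}, and explored numerically in the three-torus \cite{CCWB}. We are not aware of an earlier proof that large minimizers are products even for two bubbles in a slab of $\R^3$.

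\subsection{The main idea}

Regard $E$ as the family of its slices $E^x:=E(x,\cdot)$, which are clusters in $\R^k$ with mean volume $v=V(E)$. The area of $E$ exceeds the mean perimeter of the slices by a term which is quadratic in the slope of the interfaces, as long as that slope is small. For one chamber, bounding the perimeter of each slice by the profile leads to a variational problem for the function $x\mapsto V(E^x)$; see \cite{FMP,Milman}.

That reduction is not sharp at a corner of the profile, as noted by Milman \cite{Milman}. Mixing volumes from the two sides of a corner saves perimeter to first order, while the slope only costs to second order. For clusters we cannot exclude corners, since minimizers of different shapes may tie.

We therefore keep track of the $L^1$-distance between slices, and not only of their volumes. The heart of the proof is an approximate Jensen inequality (Theorem \ref{thm:Jensen}). At the appropriate scale it yields
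\[
\I(v)\le\int_M\Big(P(E^x)+C\sum_Q\big|Q\cap\{E^x\ne F^0\}\big|^2\Big)\,d\mu(x),
\]
where $Q$ ranges over a grid of unit cubes and $F^0$ is an arbitrary reference map. The error is quadratic, so a Poincar\'e inequality on $M$ absorbs it into the cost of the slope. It is also a sum of local terms, which allows the constants to be independent of $q$.

\subsection{Products with Euclidean space}

The Cheeger constant $h(M)$ is the largest $h$ such that
\begin{equation}\label{eq:Cheeger}
h\int_M|f-m|\,d\mu\le|Df|(M)
\end{equation}
for every bounded $f\in BV_{loc}(M)$ with median $m$. Total variations on $M$ are always weighted by $\Psi$. The constant is positive for closed manifolds, for bounded Lipschitz domains with their uniform measure, and for Gaussian space. We write $\nu=(\nu_x,\nu_y)$ for the components, along $M$ and $\R^k$, of the unit normal to the interfaces.

\begin{theorem}\label{thm:main}
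For every $k\ge2$ there is a constant $C_k$, depending only on $k$, with the following property. Let $q\ge1$, and let $v\in(0,\infty)^q$ satisfy
\begin{equation}\label{eq:hyp}
h(M)\,\min_i v_i^{1/k}\ge C_k.
\end{equation}
Then every $q$-cluster $E$ in $M\times\R^k$ with $V(E)=v$ satisfies
\begin{equation}\label{eq:main}
A(E)\ge\I(v)+\frac14\int|\nu_x|^2\,d\sigma_E.
\end{equation}
In particular, the minimizers of volume $v$ are, up to null sets, exactly the clusters $M\times F$ with $F$ a minimizer of volume $v$ in $\R^k$.
\end{theorem}

Each solved Euclidean case now yields an explicit solution on the product. The standard cluster is known to be the unique Euclidean minimizer for $q=2$ \cite{Foisy,HMRR,Reichardt}, for $(k,q)=(2,3)$ \cite{Wichiramala}, and for $q\le\min(k,4)$ \cite{MN}.

\begin{corollary}\label{cor:standard}
Assume \eqref{eq:hyp}, and that $q\le\min(k,4)$ or $(k,q)=(2,3)$. Then the minimizers of volume $v$ in $M\times\R^k$ are exactly the products of $M$ with a standard $q$-bubble.
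\end{corollary}

\subsection{Foams between parallel plates}

On a slab, condition \eqref{eq:hyp} is necessary up to the value of the constant, for every list of volumes. In the next statement we use ordinary volume and area.

\begin{theorem}\label{thm:slab}
For every $k\ge2$ there are $0<c_k<C_k'$ such that the following holds for least-area clusters in $(0,T)\times\R^k$ enclosing any number of volumes $V_1,\ldots,V_q>0$.
\begin{enumerate}
\item If $\min_iV_i\ge C'_kT^{k+1}$, the minimizers are exactly the cylinders $(0,T)\times F$, where $F$ is a minimizer in $\R^k$ with volumes $V_i/T$.
\item If $\min_iV_i\le c_kT^{k+1}$, no cylinder $(0,T)\times F$ is a minimizer.
\end{enumerate}
\end{theorem}

Thus, up to a constant factor, the smallest bubble alone decides whether an optimal foam between two plates is two-dimensional. Some of our constants come from compactness arguments, so we obtain no numerical values and do not locate the exact transition.

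\medskip

Section \ref{sec:almost} contains local estimates for almost-minimizing clusters that are uniform in the number of chambers. In Section \ref{sec:profile} we use them to replace the volume constraint by a penalty. Section \ref{sec:averaging} proves the approximate Jensen inequality, and Sections \ref{sec:products} and \ref{sec:slabs} deduce Theorems \ref{thm:main} and \ref{thm:slab}.

\section{Almost-minimizing clusters}\label{sec:almost}

From now on, \emph{all constants depend only on $k$} unless another dependence is displayed. We set $\alpha:=(k-1)/k$, and refer to \cite{AFP,Maggi} for sets of finite perimeter. For clusters in $\R^k$, we denote by $P(F;B)$ the $\H^{k-1}$-measure of the interfaces in a Borel set $B$, and put
\[
d_B(F,G):=|B\cap\{F\ne G\}|,\qquad d:=d_{\R^k}.
\]
Observe that $|V(F)-V(G)|_1\le2d(F,G)$, where $|\cdot|_1$ is the $\ell^1$-norm. A label $i$ is \emph{present} in $B$ if $|F_i\cap B|>0$.

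\begin{definition}[Almost-minimizer]
A $q$-cluster $F$ in $\R^k$ is almost-minimizing if $P(F)\le P(G)+d(F,G)$ for every $q$-cluster $G$.
\end{definition}

Filling a ball with the label $0$ shows that every almost-minimizer satisfies
\begin{equation}\label{eq:upper}
P(F;B_r)\le C(r^{k-1}+r^k)
\end{equation}
for all balls $B_r$ of radius $r$.

\subsection{The number of chambers in a ball}

We begin with a form of the classical infiltration lemma; compare \cite{Leonardi} and \cite[Lemma 30.2]{Maggi}.

\begin{lemma}\label{lem:infiltration}
For each $n\ge1$ there is $c(n)>0$ with the following property. Let $F$ be almost-minimizing, let $r\le2$, and let $S$ be a set of labels. Suppose that at most $n$ labels outside $S$ are present in $B_r$, and that $|F^{-1}(S)\cap B_r|\le c(n)r^k$. Then no label of $S$ is present in the concentric ball $B_{r/2}$.
\end{lemma}

\begin{proof}
Put $W=F^{-1}(S)$ and $m(s)=|W\cap B_s|$. Give $W\cap B_s$ the label outside $S$ whose interface with $W$ in $B_s$ is largest. Comparison with this cluster gives, for almost every $s<r$,
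\[
\tfrac1nP(W;B_s)\le m'(s)+m(s).
\]
The isoperimetric inequality for $W\cap B_s$ then yields $c\,m^\alpha\le(n+1)m'+nm$. If $c(n)$ is small, then $nm\le\frac c2m^\alpha$, so $(m^{1/k})'\ge c/(2k(n+1))$ wherever $m>0$. For a still smaller $c(n)$, this is incompatible with $m(r/2)>0$.
\end{proof}

To remove the dependence on $n$ we need partitions with countably many labels. A \emph{Caccioppoli partition} of an open set $U$ is a measurable map $F:U\to\{0,1,2,\ldots\}$ with $P(F;U):=\frac12\sum_iP(F_i;U)<\infty$.

\begin{theorem}[Massari--Tamanini \cite{MT}]\label{thm:MT}
Let $F$ be a Caccioppoli partition of an open set $U\subset\R^k$. Suppose that $P(F;U)\le P(G;U)$ for every Caccioppoli partition $G$ which agrees with $F$ outside a compact subset of $U$. Then only finitely many labels are present in each compact subset of $U$.
\end{theorem}

\begin{proposition}\label{prop:density}
There are constants $n(R)$ and $c_0>0$ such that, for every $q$ and every almost-minimizing $q$-cluster $F$:
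\begin{enumerate}
\item At most $n(R)$ labels are present in any ball of radius $R$.
\item If $r\le1$ and $i$ is present in $B(y,r/2)$, then $|F_i\cap B(y,r)|>c_0r^k$.
\item For $i\ge1$, the essential closure of $F_i$ is covered by at most $C|F_i|$ open unit balls. In particular, $F_i$ is bounded and $P(F_i)\le C|F_i|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By covering, it suffices to prove (1) for a single small radius. Suppose it fails for every radius. After dilating, we obtain clusters $F^n$ having more than $n$ labels present in $B_1=B(0,1)$, and satisfying
\[
P(F^n)\le P(G)+\tfrac1n d(F^n,G)
\]
for all competitors $G$. We shall only make changes inside $B_4$, so we may renumber the labels in decreasing order of their measure in $B_4$. By \eqref{eq:upper} and the compactness theorem for ordered partitions \cite[Theorem 4.19]{AFP}, a subsequence converges in measure to a Caccioppoli partition $F^\infty$ of $B_4$.

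Let $G$ be a Caccioppoli partition agreeing with $F^\infty$ outside $B_{s_0}$, where $s_0<4$. Replace $F^n$ inside $B_s$ by $\min(G,n)$. Merging labels does not increase perimeter, so for almost every $s\in(s_0,4)$,
\[
P(F^n;B_s)\le P(G;B_s)+\H^{k-1}\big(\partial B_s\cap\{F^n\ne\min(F^\infty,n)\}\big)+\tfrac1n|B_4|.
\]
Along a further subsequence, the middle term tends to zero for almost every $s$. By lower semicontinuity, $F^\infty$ satisfies the hypothesis of Theorem \ref{thm:MT}.

Hence $F^\infty\le L$ almost everywhere in $B_2$ for some integer $L$, and so $|\{F^n>L\}\cap B_2|\to0$. By Lemma \ref{lem:infiltration}, $F^n\le L$ almost everywhere in $B_1$ for large $n$. This contradiction proves (1).

Assertion (2) follows from (1) and Lemma \ref{lem:infiltration} with $S=\{i\}$. For (3), take a maximal $1$-separated subset of the essential closure of $F_i$. The balls of radius $1/2$ about its points are disjoint, and by (2) each contains measure at least $c_02^{-k}$ of $F_i$. The unit balls about the same points form the required cover, and the perimeter bound follows from \eqref{eq:upper}.
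\end{proof}

\subsection{Windows}

Given distinct labels $i,j$ and an oriented hyperplane through $y$, let $H$ be the map equal to $i$ below the hyperplane and to $j$ above it. In orthonormal coordinates centered at $y$ and adapted to the hyperplane, the \emph{window} of size $r$ is the cylinder
\[
Z=D_r\times(-r,r)\subset B(y,2r),
\]
where $D_r$ is the ball of radius $r$ in $\R^{k-1}$.

\begin{lemma}\label{lem:graph}
There is $\eps_0\in(0,1/8]$ with the following property. Suppose that $G$ is almost-minimizing, $r\le\eps_0$, and $d_{B(y,8r)}(G,H)\le\eps_0r^k$. Then there is a $1$-Lipschitz function $u:D_r\to[-r/2,r/2]$ such that, almost everywhere in $Z$, $G=i$ below the graph of $u$ and $G=j$ above it.
\end{lemma}

\begin{proof}
For small $\eps_0$, Proposition \ref{prop:density}(2) shows that only $i$ and $j$ are present in $B(y,4r)$. Thus $(G_i-y)/r$ is a $\Lambda$-minimizer of perimeter in $B_4$, with $\Lambda=r\le\eps_0$, and its $L^1(B_4)$-distance from a half-space is at most $\eps_0$. When such sets converge in $L^1$ to a half-space, their boundaries converge locally as $C^1$ graphs \cite[Theorems 21.14, 26.3 and 26.6]{Maggi}. This gives the assertion for small $\eps_0$.
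\end{proof}

We call $B(y,8r)$ an \emph{$(i,j)$-flat ball} of $F$ if $r\le\eps_0$ and $d_{B(y,8r)}(F,H)\le\frac12\eps_0r^k$ for some $H$ as above.

Partition $\R^k$ into half-open unit cubes $Q$. If $z$ is the center of $Q$, set
\[
B_Q:=B(z,k+1),\qquad U_Q:=B(z,k+2).
\]
The ball $B_Q$ contains the unit neighborhood of $Q$. Let $n_0:=n(k+2)$ be given by Proposition \ref{prop:density}, let $n_1$ be the number of cubes $Q'$ with $U_{Q'}\cap U_Q\ne\emptyset$, and let $N:=n_0n_1+1$.

\begin{lemma}\label{lem:tree}
There is $r_0>0$ such that, for every almost-minimizer $F$ and every cube $Q$, there is a tree with the following properties.
\begin{enumerate}
\item Its vertices are labels present in $U_Q$, and they include all labels present in $B_Q$.
\item For each edge $\{i,j\}$ there is $r\ge r_0$ such that $U_Q$ contains $N$ disjoint $(i,j)$-flat balls of $F$ of radius $8r$.
\end{enumerate}
\end{lemma}

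\begin{proof}
Join two labels whenever they satisfy (2). We must show that, for a suitable $r_0$, the labels present in $B_Q$ lie in a single connected component. Suppose this fails for $r_0=1/n$ and a cluster $F^n$, for every $n$. After translating, $Q$ is fixed.

Renumber the labels present in $U_Q$ by elements of $\{1,\ldots,n_0\}$, and pass to a subsequence. We may then assume that there is a fixed set $S$ of labels such that no edge leaves $S$, while both $S$ and its complement contain a label present in $B_Q$. By \eqref{eq:upper}, we may also assume that $F^n$ converges in measure on $U_Q$ to a finite partition $F^\infty$ of finite perimeter.

By Proposition \ref{prop:density}(2), both $(F^\infty)^{-1}(S)$ and its complement have measure at least $c_0$ in $U_Q$. So there are $i\in S$ and $j\notin S$ such that $\partial^*F^\infty_i\cap\partial^*F^\infty_j\cap U_Q$ has positive $\H^{k-1}$-measure. As $k\ge2$, we may choose $N$ distinct points of this set. At each of them, De Giorgi's theorem shows that $F^\infty$ blows up to a map $H$ as above.

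For a sufficiently small fixed $r$, the balls of radius $8r$ about these points are disjoint, lie in $U_Q$, and satisfy the flatness condition for $F^\infty$ with $\frac14\eps_0$ in place of $\frac12\eps_0$. They are therefore flat for $F^n$ when $n$ is large. Thus $\{i,j\}$ is an edge leaving $S$, a contradiction.
\end{proof}

\section{The Euclidean profile}\label{sec:profile}

\subsection{Changing one volume}

\begin{lemma}\label{lem:carve}
Let $W\subset\R^n$ be a bounded Borel set and let $0<t\le|W|$. There is a finite union of boxes $R$ such that $|W\cap R|=t$ and $\H^{n-1}(W\cap\partial R)\le4n\,t^{(n-1)/n}$.
\end{lemma}

\begin{proof}
Take a grid of cubes of side $\ell=t^{1/n}$. By averaging over its translates, we may assume that $\sum_Q\H^{n-1}(W\cap\partial Q)\le2n|W|/\ell$. List the cubes with $|W\cap Q|>0$ in increasing order of $\H^{n-1}(W\cap\partial Q)/|W\cap Q|$. Collect them in this order until they contain measure $t$ of $W$, cutting the last one by a coordinate hyperplane. The complete cubes contribute at most $2nt/\ell$, and the last box at most $2n\ell^{n-1}$.
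\end{proof}

If $W$ is the set of density points of a chamber, changing the label of $W\cap R$ creates new interface only on $W\cap\partial R$. We can therefore remove volume $t$ from a bounded chamber in $\R^k$ at a cost of at most $4kt^\alpha$. We can also add volume $t$, in the form of a distant cube, at a cost of $2kt^\alpha$. Hence
\begin{equation}\label{eq:Holder}
|\I(w+te_i)-\I(w)|\le4k\,t^\alpha\qquad\text{for all }w\in[0,\infty)^q,\ t\ge0.
\end{equation}

\subsection{Exact penalization}

For $\lambda>0$ define
\[
\I_\lambda(v):=\inf_{w\in[0,\infty)^q}\big(\I(w)+\lambda|w-v|_1\big).
\]
This function is Lipschitz, and $\I_\lambda\le\I$.

\begin{proposition}\label{prop:penalty}
There is a constant $C_*$ such that $\I_\lambda(v)=\I(v)$ whenever $\lambda\min_iv_i^{1/k}\ge C_*$.
\end{proposition}

\begin{proof}
By scaling, take $\lambda=1/2$. By \eqref{eq:Holder}, the function $J(w):=\I(w)+\frac12|w-v|_1$ is continuous, and it attains its minimum at some $w$. Let $F$ be a minimizing cluster of volume $w$. For any cluster $G$ we have $J(w)\le J(V(G))$, so
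\[
P(F)\le P(G)+\tfrac12|V(G)-w|_1\le P(G)+d(F,G).
\]
Thus $F$ is almost-minimizing. We assume that $w_i\ne v_i$ for some $i$, and derive a contradiction when $v_i$ is large enough.

Set $L:=(64k)^k$, so that $4kL^\alpha=L/16$. If $|w_i-v_i|\ge L$, moving $w_i$ a distance $L$ towards $v_i$ would lower $J$, by \eqref{eq:Holder}. Hence $w_i\ge v_i-L$, and $w_i$ is as large as we wish.

We now construct a deformation which changes mainly the $i$-th volume and has very small second-order cost. Let $\kappa$ be a standard mollifier supported in $B_\rho$, where $\rho\le1$, and put $\psi:=\kappa*1_{F_i}/w_i$. Then $\int\psi=1$, and Proposition \ref{prop:density}(3) gives
\[
\int_{\R^k\setminus F_i}\psi\le\frac{\rho P(F_i)}{w_i}\le C\rho.
\]
Fix $\rho=\rho(k)$ so that the right-hand side is at most $1/32$.

Let $Y$ be the gradient of the Newtonian potential of $\psi$, so that $\operatorname{div}Y=\psi$. We have $\nabla Y=\kappa*\Xi$, where $\Xi$ is the Hessian of the potential of $1_{F_i}/w_i$. Plancherel's theorem gives $\int|\Xi|^2=1/w_i$. Using $|\nabla Y|^2\le\kappa*|\Xi|^2$ and \eqref{eq:upper}, we obtain
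\[
\sup|\nabla Y|^2+\int_{\R^k}|\nabla Y|^2\,dy+\int_{\bigcup_j\partial^*F_j}|\nabla Y|^2\,d\H^{k-1}\le\frac C{w_i}.
\]
For large $w_i$ and $|t|\le L$, the map $\mathrm{Id}+tY$ is therefore a diffeomorphism of $\R^k$. Let $F^t$ be the image of $F$. Expanding the Jacobian and the tangential Jacobian, we find $b\in\R$ such that for all $|t|\le L$,
\begin{align}
P(F^t)&\le P(F)+bt+Ct^2/w_i,\label{eq:Pt}\\
|V(F^t)-w-te_i|_1&\le|t|/16+Ct^2/w_i\le|t|/8.\label{eq:Vt}
\end{align}
Here we have taken $w_i$ so large that $CL/w_i\le1/16$.

Let $s$ be the sign of $v_i-w_i$. For small $\tau>0$, \eqref{eq:Vt} gives $|V(F^{s\tau})-v|_1\le|w-v|_1-\frac78\tau$. The minimality of $J(w)$ and \eqref{eq:Pt} then force $sb\ge7/16$.

Now move a long way in the opposite direction, and restore the $i$-th volume using \eqref{eq:Holder}. The vector $w':=V(F^{-sL})+sLe_i$ has nonnegative entries and satisfies $|w'-w|_1\le L/8$. Consequently,
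\[
J(w')\le P(F^{-sL})+\frac L{16}+\frac12|w-v|_1+\frac L{16}\le J(w)-\frac{7L}{16}+\frac{3L}{16}<J(w).
\]
This contradiction shows that $w=v$.
\end{proof}

\section{Averaging}\label{sec:averaging}

All probability spaces in this section are finite, and every outcome has positive probability.

\subsection{Graphs}

The next lemma is a variant of Almgren's volume-fixing variations \cite{Almgren}. It moves a random volume of mean zero across a random graph, at quadratic cost. The graphs are only Lipschitz. To compensate, we also pull them towards their mean, and use the resulting gain as in Caccioppoli's inequality. Write $\Area(u):=\int\sqrt{1+|\nabla u|^2}$.

\begin{lemma}\label{lem:average}
There are $\delta_1>0$ and $C_1$ with the following property. Let $r\in[r_0,1]$, let $u:D_r\to[-r/2,r/2]$ be a random $1$-Lipschitz function, and let $t$ be a real random variable with $\E t=0$. Put $f:=u-\E u$, and assume that $|t|+\|f\|_{L^1}\le\delta_1$ for every outcome. Then there is a random Lipschitz function $\tilde u:D_r\to(-r,r)$ such that $\tilde u=u$ on $\partial D_r$, $\int(\tilde u-u)=t$, and
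\[
\E\Area(\tilde u)\le\E\Area(u)+C_1\,\E\big(t^2+\|f\|_{L^1}^2\big).
\]
\end{lemma}

\begin{proof}
Since $r_0$ depends only on $k$, we may rescale to $r=1$. Let $\zeta(y)=1-|y|$ and $\eta=\zeta^{2k}$, and define
\[
s:=\frac{t+\frac16\int\eta f}{\int\eta},\qquad g:=\eta\Big(s-\frac f6\Big),\qquad\tilde u:=u+g.
\]
Then $\int g=t$, $\E g\equiv0$, and $|s|\le C(|t|+\|f\|_{L^1})$. At each point, $u-\eta f/6$ is a convex combination of $u$ and $\E u$. So $|\tilde u|\le\frac12+|s|<1$ if $\delta_1$ is small.

The Hessian of $\Phi(p)=\sqrt{1+|p|^2}$ is at most $\mathrm{Id}$ everywhere, and at least $\frac13\mathrm{Id}$ on the unit ball. Hence $b:=\nabla\Phi(\nabla u)-\nabla\Phi(\nabla\E u)$ satisfies $|b|\le|\nabla f|$ and $b\cdot\nabla f\ge\frac13|\nabla f|^2$. Since $\E\nabla g=0$, Taylor's formula gives
\[
\E\big(\Area(\tilde u)-\Area(u)\big)\le\E\int\Big(b\cdot\nabla g+\frac12|\nabla g|^2\Big).
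\]
Insert $\nabla g=-\frac16\eta\nabla f+(s-\frac f6)\nabla\eta$. As $\eta\le1$, the integrand is at most
\begin{multline*}
-\frac1{36}\eta|\nabla f|^2+|\nabla f|\,\Big|s-\frac f6\Big|\,|\nabla\eta|+\Big(s-\frac f6\Big)^2|\nabla\eta|^2\\
\le-\frac1{72}\zeta^{2k}|\nabla f|^2+C\zeta^{2k-2}(s^2+f^2).
\end{multline*}
It remains to check that for every $\eps>0$,
\begin{equation}\label{eq:interp}
\int\zeta^{2k-2}f^2\le\eps\int\zeta^{2k}|\nabla f|^2+C(\eps)\|f\|_{L^1}^2.
\end{equation}
Decompose $D_1$ into Whitney cubes $W$, whose sides $\ell$ are comparable to the values of $\zeta$ on $W$. Rellich's theorem on the unit cube and scaling give, for every $\eps'>0$,
\[
\int_Wf^2\le\eps'\ell^2\int_W|\nabla f|^2+C(\eps')\,\ell^{1-k}\Big(\int_W|f|\Big)^2.
\]
Multiplying by $\ell^{2k-2}$ and summing over $W$ proves \eqref{eq:interp}.
\end{proof}

\subsection{An approximate Jensen inequality}

Set $K:=2k+1$.

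\begin{theorem}\label{thm:Jensen}
There are $\lambda_0>0$ and $C_0$ such that, for every $q$, every random $q$-cluster $F$ in $\R^k$, and every measurable $F^0:\R^k\to\{0,\ldots,q\}$,
\[
\I_{\lambda_0}(\E V(F))\le\E\sum_Q\Big(\min\big(P(F;Q),K\big)+C_0\,d_Q(F,F^0)^2\Big).
\]
\end{theorem}

\begin{proof}
Put $C_2:=20n_0C_1+1$. Choose $\delta>0$ so that
\begin{equation}\label{eq:delta}
\delta\le\min\big(c_0,\ \tfrac12\eps_0r_0^k,\ \tfrac16\delta_1\big),\qquad 8n_1C_2\delta+\tfrac12\delta^2\le1,
\end{equation}
and let $\lambda_0:=\delta^2/4$.

\smallskip\noindent\emph{Step 1: regularization.}
We use a penalized problem, as in the selection principle of \cite{CL,AFM}. For each outcome, let $G$ minimize $P(G)+d(G,F)$ among $q$-clusters. A minimizer exists by local compactness in $BV$ and lower semicontinuity, and it is almost-minimizing by the triangle inequality.

Compare $G$ with the cluster obtained from $F$ by assigning the label $0$ to every cube with $P(F;Q)>K$. Each such cube costs at most $2k$ in perimeter and $1$ in distance, so
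\begin{equation}\label{eq:reg}
P(G)+d(G,F)\le\sum_Q\min\big(P(F;Q),K\big).
\end{equation}

\smallskip\noindent\emph{Step 2: local references.}
For each cube $Q$, choose among the values of $G$ a cluster $G^Q$ which minimizes
\[
\beta_Q:=\E\min\big(d_{U_Q}(G,G^Q),\delta\big)^2.
\]
If $(F',G')$ is an independent copy of $(F,G)$, then $\beta_Q\le\E\min(d_{U_Q}(G,G'),\delta)^2$. Apply the triangle inequality along $G,F,F^0,F',G'$, and use $\min(a,\delta)^2\le\delta a$. This gives
\[
\beta_Q\le8\delta\,\E d_{U_Q}(G,F)+8\,\E d_{U_Q}(F,F^0)^2.
\]
Summing over the cubes,
\begin{equation}\label{eq:beta}
\sum_Q\beta_Q\le8n_1\delta\,\E d(G,F)+8n_1^2\,\E\sum_Qd_Q(F,F^0)^2.
\end{equation}
The event $\Omega_Q:=\{d_{U_Q}(G,G^Q)\le\delta\}$ is nonempty, and $\P(\Omega_Q^c)\le\beta_Q/\delta^2$.

\smallskip\noindent\emph{Step 3: disjoint windows.}
Apply Lemma \ref{lem:tree} to $G^Q$ and $Q$, obtaining a tree $\mathcal T_Q$. The cluster $G$ takes finitely many values, all with bounded chambers, so there are only finitely many edges in total. Each edge comes with $N$ disjoint flat balls $B(y,8r)$. We select one ball per edge, treating the edges of all the trees in increasing order of $r$, so that the selected balls $B(y,2r)$ are pairwise disjoint.

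To see that this is possible, note that a previously selected ball $B(y',2r')$ has $r'\le r$. If it meets $B(y,2r)$, it lies inside $B(y,8r)$, so it rules out at most one candidate. At most $n_0n_1<N$ previously selected balls meet $U_Q$, so some candidate remains.

We have thus attached pairwise disjoint, non-random windows to all edges of all trees. On $\Omega_Q$, Lemma \ref{lem:graph} and \eqref{eq:delta} show that $G$ is given by a graph $u_e$ in the window of each edge $e$ of $\mathcal T_Q$.

Moreover, on $\Omega_Q$ every label of $G$ present in $Q$ is a vertex of $\mathcal T_Q$. Indeed, by Proposition \ref{prop:density}(2) it occupies measure greater than $c_0\ge\delta$ in $B_Q$, so it is present in $B_Q$ for $G^Q$ as well.

\smallskip\noindent\emph{Step 4: correcting the volumes.}
Fix $Q$. Let $a_Q:=(|G_i\cap Q|)_{i=0}^q$ and $\bar a_Q:=\E(a_Q\mid\Omega_Q)$. On $\Omega_Q$, the vector $\bar a_Q-a_Q$ is supported on the vertices of $\mathcal T_Q$, and its entries sum to zero.

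Let $e=\{i,j\}$ be an edge, with $i$ the label below the graph. Define $t_e$ as the sum of the entries of $\bar a_Q-a_Q$ over the component of $\mathcal T_Q\setminus\{e\}$ containing $i$. Transferring the signed volume $t_e$ from $j$ to $i$, for every edge $e$, changes the volumes by exactly $\bar a_Q-a_Q$. Also, $\E(t_e\mid\Omega_Q)=0$.

Write $\Delta:=d_{U_Q}(G,G^Q)$ and $\bar\Delta:=\E(\Delta\mid\Omega_Q)$. Comparing with $G^Q$, we have on $\Omega_Q$
\[
|t_e|\le2(\Delta+\bar\Delta),\qquad\|u_e-\E(u_e\mid\Omega_Q)\|_{L^1}\le\Delta+\bar\Delta.
\]
The sum of these bounds is at most $6\delta\le\delta_1$. We may therefore apply Lemma \ref{lem:average}, conditionally on $\Omega_Q$, in each window of $\mathcal T_Q$. On $\Omega_Q^c$ we leave these windows untouched. The expected increase of perimeter is at most
\[
n_0C_1\cdot20\,\E(\Delta^21_{\Omega_Q})\le20n_0C_1\beta_Q.
\]
Since all windows are disjoint, we can do this for all cubes simultaneously. The resulting random cluster $\tilde G$ satisfies
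\begin{equation}\label{eq:Ptilde}
\E P(\tilde G)\le\E P(G)+(C_2-1)\sum_Q\beta_Q.
\end{equation}

Let $\tilde a_Q$ equal $\bar a_Q$ on $\Omega_Q$ and $a_Q$ on $\Omega_Q^c$. In the coordinates $1,\ldots,q$ we have $V(\tilde G)=\sum_Q\tilde a_Q$ and $V(G)=\sum_Qa_Q$. Since $a_Q$ is a probability vector, $|\bar a_Q-\E a_Q|_1\le2\P(\Omega_Q^c)$ and $|a_Q-\E a_Q|_1\le2$. Hence $\E|\tilde a_Q-\E a_Q|_1\le4\P(\Omega_Q^c)$, and so
\begin{equation}\label{eq:Vtilde}
\lambda_0\,\E|V(\tilde G)-\E V(F)|_1\le\sum_Q\beta_Q+2\lambda_0\,\E d(G,F).
\end{equation}

\smallskip\noindent\emph{Step 5: conclusion.}
For every outcome,
\[
\I_{\lambda_0}(\E V(F))\le P(\tilde G)+\lambda_0|V(\tilde G)-\E V(F)|_1.
\]
Take expectations and apply \eqref{eq:Ptilde}, \eqref{eq:Vtilde}, \eqref{eq:beta} and \eqref{eq:delta}. We obtain
\[
\I_{\lambda_0}(\E V(F))\le\E\big(P(G)+d(G,F)\big)+8n_1^2C_2\,\E\sum_Qd_Q(F,F^0)^2.
\]
Together with \eqref{eq:reg}, this proves the theorem with $C_0:=8n_1^2C_2$.
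\end{proof}

\section{Products with Euclidean space}\label{sec:products}

\subsection{A Poincar\'e inequality for the slices}

Let $E$ be a $q$-cluster in $M\times\R^k$. Write $\sigma=\sigma_E$, $h=h(M)$, and $E_{i,y}:=\{x\in M\;;\;E(x,y)=i\}$. We use the slicing theorem for sets of finite perimeter and the coarea formula; see for instance \cite[Section 2]{BCF}. For almost every $x$, the slice $E^x$ is a $q$-cluster in $\R^k$. For all Borel sets $B\subset\R^k$ and Borel functions $\phi:M\to[0,\infty)$,
\begin{align}
\int_{M\times B}\phi(x)|\nu_y|\,d\sigma&=\int_M\phi(x)P(E^x;B)\,d\mu(x),\label{eq:slice1}\\
\int_{M\times B}\phi(x)|\nu_x|\,d\sigma&=\frac12\sum_{i=0}^q\int_B\int_M\phi\,d|D1_{E_{i,y}}|\,dy.\label{eq:slice2}
\end{align}
Define the excess of $E$ over a unit cube $Q$ by
\[
X_Q:=\sigma(M\times Q)-\int_M\min\big(P(E^x;Q),K\big)\,d\mu(x).
\]
By \eqref{eq:slice1},
\begin{equation}\label{eq:excess}
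X_Q\ge\int_{M\times Q}(1-|\nu_y|)\,d\sigma\ge\frac12\int_{M\times Q}|\nu_x|^2\,d\sigma.
\end{equation}
The following lemma adapts to partition-valued maps the usual derivation of a Poincar\'e inequality from Cheeger's inequality; compare Bobkov--Houdr\'e \cite{BH}.

\begin{lemma}\label{lem:Poincare}
If $h\ge8K$, then for each $Q$ there is a measurable $F^0:Q\to\{0,\ldots,q\}$ such that
\[
\int_Md_Q(E^x,F^0)^2\,d\mu(x)\le\frac{24}hX_Q.
\]
\end{lemma}

\begin{proof}
Let $\gamma$ be the projection to $M$ of the restriction of $|\nu_x|\sigma$ to $M\times Q$. For a Borel function $\phi:M\to[0,1]$, the Cauchy--Schwarz inequality gives $\phi|\nu_x|+(1-\phi^2)|\nu_y|\le1$. Integrating and using \eqref{eq:slice1},
\begin{equation}\label{eq:dual}
\int\phi\,d\gamma\le\sigma(M\times Q)-\int(1-\phi^2)P(E^x;Q)\,d\mu\le X_Q+K\int\phi^2\,d\mu.
\end{equation}

Apply \eqref{eq:Cheeger} to the functions $1_{E_{i,y}}$, and then use \eqref{eq:slice2}. This gives
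\[
\iint d_Q(E^x,E^{x'})\,d\mu(x)\,d\mu(x')=\sum_{i=0}^q\int_Q\mu(E_{i,y})\big(1-\mu(E_{i,y})\big)\,dy\le\frac2h\gamma(M).
\]
We can therefore choose a slice $F^0=E^{x'}$ for which the function $f(x):=d_Q(E^x,F^0)\in[0,1]$ has mean at most $2\gamma(M)/h$. A median $m$ of $f$ then satisfies $m\le4\gamma(M)/h$. By \eqref{eq:dual} with $\phi\equiv m$,
\[
m^2\le\frac4h\,m\,\gamma(M)\le\frac4h(X_Q+Km^2).
\]
Since $h\ge8K$, it follows that $m^2\le8X_Q/h$.

Next, $f=1-\int_Q1_{E_{F^0(y),y}}\,dy$. Since the functions $1_{E_{i,y}}$ sum to one, we have $|D1_{E_{j,y}}|\le\frac12\sum_i|D1_{E_{i,y}}|$ for each $j$. Hence $f\in BV(M)$ and $|Df|\le\gamma$, by \eqref{eq:slice2}.

Let $\phi$ equal $1$ on a $\mu$-null Borel set carrying the singular part of $Df$, and $|f-m|$ elsewhere. The function $f_1:=(f-m)|f-m|$ has median zero, and the chain rule gives $|Df_1|\le2\phi\,\gamma$. By \eqref{eq:Cheeger} and \eqref{eq:dual},
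\[
\int(f-m)^2\,d\mu\le\frac2h\Big(X_Q+K\int(f-m)^2\,d\mu\Big).
\]
Thus $\int(f-m)^2\,d\mu\le4X_Q/h$. The lemma follows from $f^2\le2(f-m)^2+2m^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Set
\[
C_k:=\frac{C_*}{\lambda_0}\max(8K,48C_0).
\]
Both \eqref{eq:hyp} and \eqref{eq:main} are invariant under rescaling the two metrics by the same factor, with $\mu$ kept fixed. We may thus assume that $\min_iv_i^{1/k}=C_*/\lambda_0$. Then $h\ge\max(8K,48C_0)$, and Proposition \ref{prop:penalty} gives $\I_{\lambda_0}(v)=\I(v)$.

Piece together the maps of Lemma \ref{lem:Poincare} into a single map $F^0$ on $\R^k$, and put
\[
\Theta(x):=\sum_Q\Big(\min\big(P(E^x;Q),K\big)+C_0\,d_Q(E^x,F^0)^2\Big).
\]
By that lemma and the definition of $X_Q$,
\[
\int\Theta\,d\mu\le A(E)-\sum_QX_Q+\frac{24C_0}h\sum_QX_Q\le A(E)-\frac12\sum_QX_Q.
\]
By the strong law of large numbers, there are points $x_1,x_2,\ldots\in M$ such that every $E^{x_j}$ is a cluster and
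\[
\frac1n\sum_{j\le n}V(E^{x_j})\to v,\qquad\frac1n\sum_{j\le n}\Theta(x_j)\to\int\Theta\,d\mu.
\]
Apply Theorem \ref{thm:Jensen} to a uniformly chosen member of $E^{x_1},\ldots,E^{x_n}$, and let $n\to\infty$. Since $\I_{\lambda_0}$ is continuous, we obtain
\[
\I(v)=\I_{\lambda_0}(v)\le A(E)-\frac12\sum_QX_Q.
\]
In view of \eqref{eq:excess}, this proves \eqref{eq:main}.

The product of $M$ with a Euclidean minimizer has area $\I(v)$, so it is minimizing. Conversely, if $A(E)=\I(v)$, then $\nu_x=0$ holds $\sigma$-almost everywhere. By \eqref{eq:slice2} and the connectedness of $M$, we get $E=M\times F$ up to a null set, and necessarily $P(F)=\I(v)$. \qed

\section{Foams between parallel plates}\label{sec:slabs}

\begin{proof}[Proof of Theorem \ref{thm:slab}]
Put $v_i:=V_i/T$. The uniform probability measure on $(0,T)$ has Cheeger constant $2/T$. The first assertion is therefore Theorem \ref{thm:main}, with $C'_k=(C_k/2)^k$.

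For the second, note that every cylinder with the given volumes has area at least $T\I(v)$. We construct a cluster with smaller area. Let $F$ be a Euclidean minimizer of volume $v$, and let $F_i$ be its smallest chamber. We claim that some label $j\ne i$ satisfies
\begin{equation}\label{eq:neighbor}
\H^{k-1}(\partial^*F_i\cap\partial^*F_j)\ge c\,v_i^\alpha.
\end{equation}
This claim is scale invariant, so to prove it we may assume that $v_i^{1/k}=2C_*$. Proposition \ref{prop:penalty} with $\lambda=1/2$ then shows that $F$ is almost-minimizing. By Proposition \ref{prop:density}(3) and (1), $F_i$ shares an interface with at most $C$ other labels. The isoperimetric inequality for $F_i$ now gives \eqref{eq:neighbor}.

Return to the original scale. In the cylinder $(0,T)\times F$, replace the label $i$ by $j$. This saves area at least $cTv_i^\alpha=cT^{1/k}V_i^{(k-1)/k}$. We then restore the volumes:
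\begin{itemize}
\item If $j\ne0$, use Lemma \ref{lem:carve} in $\R^{k+1}$ to cut a piece of volume $V_i$ out of the merged chamber, and give it the label $i$.
\item If $j=0$, give the label $i$ to a distant cube of volume $V_i$. It fits in the slab provided $c_k\le1$.
\end{itemize}
In either case the added area is at most $4(k+1)V_i^{k/(k+1)}$. The ratio of the added area to the saved area is therefore at most
\[
\frac{4(k+1)}c\Big(\frac{V_i}{T^{k+1}}\Big)^{\frac1{k(k+1)}}.
\]
This is less than $1$ when $V_i\le c_kT^{k+1}$ and $c_k$ is small enough.
\end{proof}

\end{document}
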